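# BFGS at Sharp Convex Minima: Inverse-Square Rates and the Failure of Linear Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis and Overton conjectured that BFGS with an Armijo–Wolfe line search converges R-linearly, from almost every initial state, on every locally Lipschitz semialgebraic function with bounded sublevel sets. We disprove this rate conjecture and identify the worst-case exponent on a natural convex class. In Part I, we prove $F(x_k)-F_*=O(k^{-2})$ for every run on an objective satisfying a one-point inequality along rays to the minimizer. This covers all norms and coercive sublinear functions, and convex piecewise linear-quadratic functions near a unique minimizer. In Part II, we show that the exponent $2$ is optimal on this class. For $p>2$ arbitrarily close to $2$, we construct a strongly convex semialgebraic member of the class on $\mathbb R^3$, with a sharp minimum, such that from an open set of initial states every unit step satisfies the strong Wolfe conditions and $F(x_k)-F_*\asymp k^{-p}$. With selected step lengths close to one, the same rates occur on the exact penalty function $v+K\max\{0,\|z\|-v\}$. We also give an explicit polyhedral norm on $\mathbb R^3$ with an Armijo–Wolfe run whose values decay like $\exp(-\Theta(\sqrt k))$.

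**MSC 2020.** 90C53 · 90C25 · 65K05

## 1. Introduction, Setup, and Main Results

On nonsmooth problems, BFGS is usually observed to find a stationary point and to do so at a linear rate [5, 8]. Challenge 7.1 of Lewis and Overton [8] conjectures both properties. It concerns a locally Lipschitz semialgebraic function with bounded sublevel sets and random initial data $(x_0,H_0)$. Among other things, it asserts that with probability one all cluster points are Clarke stationary and the function values converge R-linearly.

The question of the limit has seen substantial progress. Guo and Lewis [6] proved convergence on the Euclidean norm. Xie [11] proved it on all coercive sublinear functions and on several other convex classes. He also constructed convex objectives on which particular runs have nonstationary limits. Lai [7], as reported in [11], refuted the stationarity assertion with a nonconvex example.

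Much less is known about speed. Lewis and Overton established linear rates for $|x|$, and for the planar Euclidean norm under exact line search. The failing runs in [11] approach their limits geometrically, so they are consistent with the rate conjecture. For convex functions with Lipschitz gradient, Ding, Jin, Yang and Zhou [4] proved an $O(1/k)$ bound, and a linear rate under the Polyak–Łojasiewicz inequality. Sharp or linear rates for structured nonsmooth functions, including polyhedral norms, are the third open problem in [11, §7.2].

We show that the linear rate can fail on an open set of initial states, even when the minimum is sharp, every run converges to it, and the line search always accepts its first trial. We also prove an upper bound with the matching exponent.

### 1.1 Runs and one-step identities

Let $F:\mathbb R^n\to\mathbb R$ be convex, and fix $0<c_1<c_2<1$. Following [11], an *admissible run* is an infinite sequence of points of differentiability $x_k$, with $g_k=\nabla F(x_k)\ne0$, generated from $H_0\succ0$ by

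$$s_k=x_{k+1}-x_k=-\alpha_kH_kg_k,\qquad y_k=g_{k+1}-g_k,\qquad t_k=y_k^Ts_k,$$

$$H_{k+1}=\Big(I-\frac{s_ky_k^T}{t_k}\Big)H_k\Big(I-\frac{y_ks_k^T}{t_k}\Big)+\frac{s_ks_k^T}{t_k}.$$

The step lengths $\alpha_k>0$ must satisfy the Armijo and weak Wolfe conditions. With

$$q_k=g_k^TH_kg_k,\qquad d_k=-g_k^Ts_k,\qquad \Delta_k=F(x_k)-F(x_{k+1}),$$

these read $\Delta_k\ge c_1d_k$ and $t_k\ge(1-c_2)d_k$. For $B_k=H_k^{-1}$ we have the standard identities

$$B_{k+1}=\widehat B_k+\frac{y_ky_k^T}{t_k},\qquad \widehat B_k:=B_k-\frac{g_kg_k^T}{q_k}\succeq0,\qquad \widehat B_ks_k=0,\qquad \frac{\det H_{k+1}}{\det H_k}=\frac{d_k^2}{q_kt_k}.\tag{1}$$

For $0<\delta<1/4$, call a step *$\delta$-regular* if

$$|\alpha_k-1|<\delta,\qquad \Delta_k>(\tfrac12-\delta)d_k,\qquad |g_{k+1}^Ts_k|<\delta d_k.$$

Such a step satisfies the strong Wolfe conditions whenever $c_1\le\frac12-\delta$ and $c_2\ge\delta$. We write $a_k\asymp b_k$ if $a_k/b_k$ eventually lies between two positive constants.

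### 1.2 Core ideas: a parabolic cycle and a conical spiral

**1. A quantitative curvature budget.** Xie's radial energy bounds $\sum_k(F(x_k)-F_*)^2/q_k$ from above. We bound the same sum from below using $\det(\varrho I+H_k)$, with $\varrho$ adapted to the final gap. The two bounds give the rate $k^{-2}$.

**2. Constant speed along a parabola.** On $-u+\max\{0,w+u^2/2\}$, BFGS has a three-step cycle of unit steps that advances along the parabolic kink without accelerating. This cycle is unstable. We split it into a six-step cycle and assign nonnegative curvatures to the six points, which makes it attracting.

Constructing an objective around a prescribed cycle goes back to Powell, Dai and Mascarenhas [2, 3, 9, 10]. Stabilizing a cycle through curvature is the idea of Lai's example, where the curvature is negative.

**3. A spiral that sustains itself.** At small scales, a planar section of a circular cone looks like a parabola. One large eigenvalue of $B_k$ confines the steps to a plane, in which the iterates follow the attracting cycle. The accumulated gradients slowly turn this plane, so that it always slopes slightly downward along the direction of travel. The tilt obeys a damped oscillator equation, and the iterates spiral toward the vertex at a polynomial rate.

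### 1.3 Overview of the results

| Objective | Runs | Value gap | Result |
|---|---|---|---|
| Any objective with the inward bound (2) | All admissible runs | $O(k^{-2})$ | Theorem 1 |
| A strongly convex semialgebraic function with a sharp minimum, satisfying (2) | Unit steps, from an open set of $(x_0,H_0)$ | $\asymp k^{-p}$, $p\downarrow2$ | Theorem 2 |
| A second-order cone penalty | Selected steps near one | $\asymp k^{-p}$, $p\downarrow2$ | Theorem 3 |
| A polyhedral norm | Selected admissible steps | $e^{-\Theta(\sqrt k)}$ | Theorem 4 |

Theorem 2 is the main result. The proofs in the two parts are independent, and all calculations can be checked by hand.

# Part I. The Inverse-Square Bound

## 2. Shifted Determinants and Radial Energy

Let $x_*$ minimize $F$, put $F_*=F(x_*)$, and let $S$ be a compact sublevel set. We say that $F$ has the *inward bound* on $S$ if there is $M\ge0$ such that

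$$F(x-\tau r)-F(x)+\tau\nabla F(x)^Tr\le M\tau^2\big(F(x)-F_*\big),\qquad r=x-x_*,\tag{2}$$

for all $\tau\in[0,1]$ and all points of differentiability $x\in S$. This is a quantitative form of the inward condition in [11, §3.2].

**Theorem 1 (Inverse-square rate).** *If $F$ has the inward bound on $S$, then every admissible run starting in $S$ satisfies $F(x_k)-F_*\le C/k^2$ for $k\ge1$. The constant $C$ does not depend on the choice of step lengths.*

*Proof.* Put $f_k=F(x_k)-F_*>0$ and $r_k=x_k-x_*$. The run stays in $S$, so its gradients are bounded.

*1. Radial secants.* This step refines [11, Theorem 3]. Let $A=y_k^Tr_{k+1}$. Comparing the supporting plane at $x_k$ with (2) at $x_{k+1}$ gives $\tau A\le t_k+M\tau^2f_k$. Exchanging the two points gives the same bound for $\tau(t_k-A)$. Hence

$$\tau|A|\le t_k+M\tau^2f_k\qquad(0\le\tau\le1).$$

Convexity and (2) at $\tau=1$ give $f_k\le g_k^Tr_k\le(1+M)f_k$. Since $A=g_{k+1}^Tr_{k+1}-g_k^Tr_k+d_k$, we obtain $|A|\le C_1f_k$ with $C_1=1+M+1/c_1$. Taking $\tau=|A|/(2C_1f_k)$ yields $A^2\le4C_1f_kt_k$.

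*2. The upper budget.* By (1), the energy $E_k=r_k^TB_kr_k$ satisfies the identity of [11, Lemma 2]:

$$E_{k+1}=E_k-\frac{(g_k^Tr_k)^2}{q_k}+\frac{(y_k^Tr_{k+1})^2}{t_k}.$$

Since $E_N\ge0$,

$$\sum_{k<N}\frac{f_k^2}{q_k}\le E_0+4C_1\sum_{k<N}f_k.\tag{3}$$

*3. The lower budget.* For $\varrho>0$, let

$$V_k=\det(\varrho I+H_k)=\det H_k\,\det(I+\varrho B_k).$$

This is the generating function of the principal-minor sums used in [11]. From (1) and $B_{k+1}\preceq B_k+y_ky_k^T/t_k$,

$$\frac{V_{k+1}}{V_k}\le\frac{d_k^2}{q_kt_k}\Big(1+\frac{\varrho\|y_k\|^2}{t_k}\Big)\le C_2\,\frac{d_k+\varrho}{q_k},$$

with $C_2$ independent of $\varrho$. As $V_N\ge\varrho^n$,

$$\prod_{k<N}q_k\le\det(I+H_0/\varrho)\prod_{k<N}C_2(d_k+\varrho).$$

Choose $\varrho=f_N/N$. Telescoping reciprocal gaps, as in [4], gives

$$\sum_{k<N}\frac{d_k+\varrho}{f_k^2}\le\frac1{c_1}\sum_{k<N}\Big(\frac1{f_{k+1}}-\frac1{f_k}\Big)+\frac1{f_N}\le\frac{C_1}{f_N}.$$

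Two applications of the arithmetic–geometric mean inequality now yield

$$\sum_{k<N}\frac{f_k^2}{q_k}\ge\frac{N^2f_N}{C_1C_2\det(I+NH_0/f_N)^{1/N}}.\tag{4}$$

*4. Conclusion.* If $f_N\ge N^{-2}$, the determinant factor in (4) is at most $(1+N^3\|H_0\|)^{n/N}$, which is bounded in $N$. In either case, therefore,

$$N^2f_N\le C_3\Sigma_N,\qquad \Sigma_N=1+\sum_{k<N}f_k.$$

Thus $\Sigma_{N+1}\le(1+C_3/N^2)\Sigma_N$. So $\Sigma_N$ is bounded, and the theorem follows. ∎

**Corollary 1 (Structured classes).** *Every admissible run has value gap $O(k^{-2})$ on:*

1. *a coercive sublinear function, in particular any norm;*
2. *a convex piecewise linear-quadratic function with a unique minimizer, provided the initial gap is below a threshold depending only on $F$;*
3. *a sum $\psi(x)+\gamma(x-x_*)$, with $\psi$ convex and $C^{1,1}$ and $\gamma$ sublinear, provided the initial sublevel set is compact and $F-F_*\ge c\|x-x_*\|^2$ on it for some $c>0$.*

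*Proof.* In case 1, (2) holds with $M=0$. In case 2, every closed cell meeting a sufficiently low sublevel set contains $x_*$. Hence $F(x_*+sr)-F_*=as+bs^2$ on $[0,1]$, with $a,b\ge0$, and (2) holds with $M=1$. In case 3, the left side of (2) is $O(\tau^2\|r\|^2)$. ∎

# Part II. Attracting Cycles and Sublinear Convergence

## 3. A Travelling Cycle on the Parabola

### 3.1 The planar model

A *profile* is a convex function $\phi:\mathbb R\to\mathbb R$ that is constant on $(-\infty,-1]$, is affine with slope at least $1$ on $[1,\infty)$, and has only supporting lines with nonnegative intercept. For $\eta$ near $1$, consider

$$G_\eta(u,w)=-\eta u+\phi(h),\qquad h=w+u^2/2.$$

The affine map $(u,w)\mapsto(u-\ell,\ w+\ell u-\ell^2/2)$ preserves $h$ and changes $G_\eta$ by a constant. We use it after each step to return the iterate to $u=0$.

The state is then $\zeta=(h,P)$, where $P$ is the inverse-Hessian approximation. The gradient is $g=(-\eta,\sigma)$, where $\sigma=\phi'(h)$. We also use the coordinates $(h,\ell,m,D)$, where $(\ell,m)=-Pg$ and $D=\det P$.

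**Lemma 1 (The recursion).** *For $\eta=1$, a unit step is given by*

$$\begin{gathered}
d=\ell-\sigma m,\qquad t=\sigma_+\ell^2+(\sigma_+-\sigma)m,\qquad \chi=\sigma_+-\sigma+\sigma\sigma_+\ell,\\
h_+=h+m+\ell^2/2,\qquad D_+=Dd/t,\\
(\ell_+,m_+)=\Big(\frac dt-1\Big)(\ell,\ m+\ell^2)+\frac{D_+\chi}{t}\,(\sigma_+-\sigma,\ -\sigma\ell).
\end{gathered}\tag{5}$$

*For step length $\alpha$, first multiply $(\ell,m,D)$ by $\alpha$.*

*Proof.* After recentring, the step is $s=(\ell,m+\ell^2)$ and the gradient difference is $y=(\sigma\ell,\sigma_+-\sigma)$. The formula for $D_+$ is (1). Put $j=(\sigma_+-\sigma,-\sigma\ell)$. The conditions $P_+y=s$ and $\det P_+=D_+$ give $P_+=(ss^T+D_+jj^T)/t$. Finally, $g_+^Ts=t-d$ and $g_+^Tj=-\chi$. ∎

We will often treat the slopes $\sigma_k$ in (5) as free variables. A solution for $\eta=1$ gives one for general $\eta$, with the same slopes and step lengths, through

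$$h\mapsto-\tfrac14+\eta^2(h+\tfrac14),\qquad P\mapsto\operatorname{diag}(1,\eta)\,P\operatorname{diag}(1,\eta).\tag{6}$$

This scaling multiplies $\ell$ by $\eta$ and $q$ by $\eta^2$.

For $\phi(h)=\max\{0,h\}$, recursion (5) has the following *base cycle*.

| $k \bmod 3$ | $h$ | $\sigma$ | $(\ell,m)$ | $D$ | $q=d=t$ | $\Delta$ |
|---|---|---|---|---|---|---|
| 0 | $-1/4$ | 0 | $(1,0)$ | 1 | 1 | $3/4$ |
| 1 | $1/4$ | 1 | $(1,0)$ | 1 | 1 | $1/2$ |
| 2 | $3/4$ | 1 | $(0,-1)$ | 1 | 1 | $3/4$ |

Its steps are $\delta$-regular for every $\delta>0$.

**Definition 1 (Stable cycle).** A *stable cycle* consists of a profile, a state $\zeta_*$, and step lengths $\alpha_0,\dots,\alpha_{N-1}$ depending smoothly on the initial data $(\zeta,\eta)$ near $(\zeta_*,1)$. Writing $\mathcal R_\eta$ for the resulting $N$-step map, we require the following.

1. From $(\zeta_*,1)$, all $N$ steps are $\delta$-regular, and $\phi$ is smooth near each height visited.
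2. The map $\mathcal R_1$ fixes $\zeta_*$, and its Jacobian there has spectral radius less than $1$.
3. Let $Z(\eta)$ be the nearby fixed point of $\mathcal R_\eta$. Along its orbit, set
$$L=\sum_{k<N}\alpha_k\ell_k,\qquad \Lambda_0=\frac1L\sum_{k<N}\frac1{q_k},\qquad \Lambda_1=\frac1L\sum_{k<N}\frac{\sigma_k}{q_k}.$$
These functions of $\eta$ are positive, and at $\eta=1$
$$(\log\Lambda_0)'<(\log\Lambda_1)'<1.\tag{7}$$

### 3.2 Stabilization by convex curvature

Dots denote first variations at the base cycle. Put $a=\ell+m-D$. The step-by-step linearization in Appendix A shows that every variation with unit steps satisfies

$$\dot m_3=-\dot\sigma_3,\qquad \dot a_3=\dot a_0-2\dot\sigma_3.\tag{8}$$

If $\dot m_0=-\dot\sigma_0$, which is automatic after one period, it also gives

$$\begin{aligned}
\dot h_1&=\dot h_0+\dot\ell_0-\dot\sigma_0,&
\dot h_2&=\dot h_0-3\dot\ell_0-\dot a_0-2\dot\sigma_1,\\
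\dot h_3&=\dot h_0-3\dot\ell_0-2\dot\sigma_1-\dot\sigma_2,\quad&
\dot\ell_3&=8\dot\ell_0+2\dot a_0-2\dot\sigma_0+2\dot\sigma_1-\dot\sigma_2.
\end{aligned}\tag{9}$$

**Proposition 1 (An attracting cycle of unit steps).** *For every $\delta$, there is a stable cycle with $N=6$, all $\alpha_k\equiv1$, and a $C^1$ piecewise quadratic profile.*

*Proof.* *1. Choice of curvatures.* Impose $\dot\sigma_k=\gamma_k\dot h_k$, with the six-periodic sequence

$$(\gamma_0,\dots,\gamma_5)=\big(\tfrac12,\ 1,\ 2,\ \tfrac{397}{72},\ 1,\ 2\big).$$

Put $\dot b_k=\dot h_k+5\dot\ell_k-2\dot\sigma_k$. Equations (8) and (9) become

$$\dot h_3=\dot b_0+2\dot a_0,\qquad \dot\ell_3=4\dot b_0+4\dot a_0,\qquad
\binom{\dot b_3}{\dot a_3}=Q_{\gamma_3}\binom{\dot b_0}{\dot a_0},$$

where

$$Q_\gamma=\begin{pmatrix}21-2\gamma&22-4\gamma\\-2\gamma&1-4\gamma\end{pmatrix}.$$

The same formulas hold in each subsequent block of three steps. Now

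$$Q_{1/2}=(20,-1)^T(1,1),\qquad (1,1)\,Q_\gamma\,(20,-1)^T=397-72\gamma.$$

Therefore $Q_{1/2}Q_{397/72}Q_{1/2}=0$, and the linearized six-step map is nilpotent.

To realize these curvatures with one convex profile, we need a nearby periodic solution with six distinct heights and with positive slopes that increase strictly with height.

*2. Manifolds of periodic solutions.* Six-periodic solutions of (5) with free slopes are defined by 24 equations in 30 unknowns. By nilpotence, the differential of these equations is injective on the 24-dimensional subspace $\dot\sigma_k=\gamma_k\dot h_k$. It is therefore surjective. Averaging over the shift by three steps gives surjectivity for the three-periodic problem as well.

Near the base cycle, the solutions thus form smooth manifolds $\mathcal P_3\subset\mathcal P_6$. Their tangent vectors are the periodic solutions of the linearized recursion.

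*3. Positive increasing slopes.* By (8) and (9), the variation

$$\dot\zeta_0=(0,0,0,-2),\qquad (\dot\sigma_0,\dot\sigma_1,\dot\sigma_2)=(0,-1,2)$$

is three-periodic. Choose a curve in $\mathcal P_3$, parametrized by $\tau$, with this tangent.

Regard $a_3-a_0$ as a function of $\zeta_0$ and the three slopes, with $\sigma_3=\sigma_0$. By (8), its differential at the base cycle is $-2\,d\sigma_0$. On the straight line with the chosen tangent, it equals $11\tau^2+O(\tau^3)$ (Appendix A). On our curve, which differs from that line by $O(\tau^2)$, it vanishes. Hence along the curve

$$\sigma_0=\tfrac{11}2\tau^2+O(\tau^3),\qquad \sigma_1=1-\tau+O(\tau^2),\qquad \sigma_2=1+2\tau+O(\tau^2).$$

In particular, $0<\sigma_0<\sigma_1<\sigma_2$ for small $\tau>0$.

*4. Splitting each height in two.* The variation

$$\dot\zeta_0=(8,3,-8,3),\qquad (\dot\sigma_0,\dots,\dot\sigma_5)=(8,3,1,-8,-3,-1)$$

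changes sign every three steps and has $\dot h_k=\dot\sigma_k$. It is tangent to $\mathcal P_6$ and satisfies

$$\dot h_k>\dot h_{k+3},\qquad \dot\sigma_k>\dot\sigma_{k+3}\qquad(k=0,1,2).$$

Tangent spaces vary continuously. So $\mathcal P_6$ has a tangent vector with the same strict inequalities at the point found in step 3, once $\tau$ is small. Move a sufficiently short distance in $\mathcal P_6$ in that direction. This gives a solution, as close to the base cycle as we wish, with

$$h_3<h_0<h_4<h_1<h_5<h_2,\qquad 0<\sigma_3<\sigma_0<\sigma_4<\sigma_1<\sigma_5<\sigma_2.$$

*5. The profile.* Choose a continuous, nondecreasing, piecewise linear function $\phi'$ that equals $\sigma_k+\gamma_k(h-h_k)$ near each $h_k$, equals $0$ on $(-\infty,-1]$, and equals $2$ on $[1,\infty)$. Concentrate its rise between $h_0$ and $h_4$ near $h=0$. Then $\phi'$ is as close as we wish, in $L^1[h_3,h_2]$, to the indicator of $(0,\infty)$. The six steps are consequently $\delta$-regular.

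A large constant of integration makes all intercepts nonnegative. The Jacobian of $\mathcal R_1$ is close to the nilpotent matrix of step 1, so its spectral radius is less than $1$.

*6. Dependence on $\eta$.* Undo the scaling (6) and differentiate the orbit of $Z(\eta)$ at $\eta=1$. The derivative is the unique six-periodic solution of the linearized recursion with

$$\dot\sigma_k=\gamma_k\big(\dot h_k+2h_k+\tfrac12\big).$$

This linear system is nonsingular and depends continuously on the cycle. It therefore suffices to check (7) at the base cycle. There the solution is three-periodic:

$$\dot\zeta_0=\big(0,-\tfrac23,0,-\tfrac{10}3\big),\qquad \dot\sigma=\big(0,\tfrac13,\tfrac43\big),\qquad \dot\ell=\big(-\tfrac23,-1,\tfrac13\big),\qquad \dot q=\big(-\tfrac23,-\tfrac43,\tfrac13\big).$$

The scaling contributes a factor $\eta^{-3}$ to each $\Lambda_i$. Hence

$$(\log\Lambda_0)'=-3+\tfrac23+\tfrac59=-\tfrac{16}9,\qquad (\log\Lambda_1)'=-3+\tfrac23+\tfrac43=-1,$$

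which proves (7). ∎

**Proposition 2 (Stabilization by step lengths).** *The base cycle, with profile $\max\{0,h\}$, can be made into a stable cycle. It has $\Lambda_0(1)/\Lambda_1(1)=3/2$.*

*Proof.* Undo (6), and note that the slopes are locally constant. By Appendix A, the derivatives of $(h_3,\ell_3,D_3)$ with respect to $\alpha_0,\alpha_1,\alpha_2$ are

$$(-3,8,8),\qquad(0,-2,-1),\qquad(-1,0,1).$$

These vectors are independent. The implicit function theorem gives smooth step lengths, equal to $1$ at the base cycle, for which

$$(h_3,\ell_3,D_3)=(-\tfrac14,\ 2\eta-1,\ \eta).$$

Since $\dot m_3=0$, the Jacobian of $\mathcal R_1$ vanishes.

Differentiating the periodic orbit in $\eta$ gives $\dot\zeta_0=(0,2,0,1)$, $\dot\alpha=(-2,0,0)$, $\dot q=(2,-1,0)$ and $\dot L=0$. Restoring the scaling, $(\log\Lambda_0)'=-10/3$ and $(\log\Lambda_1)'=-5/2$. ∎

## 4. From the Parabola to a Conical Spiral

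### 4.1 The objective and a moving frame

Fix a stable cycle. For $p>2$, set

$$\lambda=\frac{\Lambda_0(1)}{\Lambda_1(1)},\qquad \kappa=1+\frac1p,\qquad K=\frac{\lambda}{3-2\kappa}=\frac{\lambda p}{p-2}.$$

Thus $K\to\infty$ as $p\downarrow2$. Let $\mathcal S\subset[0,\infty)^2$ be the compact set of slope–intercept pairs of the supporting lines of $\phi$. For $\iota\in\{0,1\}$ and $x=(z,v)\in\mathbb R^2\times\mathbb R$, define

$$F(x)=v+\max_{(\sigma,\beta)\in\mathcal S}\Big\{\sigma K(\|z\|-v)+\beta|v|^\kappa\Big\}+\iota\|x\|^2.\tag{10}$$

This function is convex and vanishes at $0$. For $K\ge2$,

$$F(x)\ge\max\{v,\ 2\|z\|-v\}\ge\|x\|/2,$$

so the minimum is sharp. For $v\ne0$,

$$F(x)=v+\omega\phi(h)+\iota\|x\|^2,\qquad \omega=|v|^\kappa,\qquad h=K(\|z\|-v)/\omega.$$

Suppose $v>0$ and $z\ne0$. Put $n=z/\|z\|$, and let $n^\perp$ be its counterclockwise rotation by a right angle. Define $\epsilon>0$ by $\omega=Kv\epsilon^2$. Let $E$ be the matrix with columns

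$$v\epsilon\,(n^\perp,0),\qquad v\epsilon^2(n,0),\qquad \omega\,(n,1).$$

Every $B\succ0$ has a unique representation

$$\frac{E^TBE}{\omega}=\begin{pmatrix}P^{-1}&0\\0&0\end{pmatrix}+\frac{\mathbf b\mathbf b^T}{\epsilon^2\nu},\qquad \mathbf b=(\eta,\ \epsilon\xi,\ 1)^T,\tag{11}$$

with $P\succ0$ and $\nu>0$. Put $\zeta=(h,P)$. Together with the polar angle of $z$, the variables $(\zeta,\eta,\xi,\nu,\epsilon)$ are smooth local coordinates on the full space of states $(x,H)$.

Below, constants in $O(\cdot)$ are **independent of $K$**, while those in $O_K(\cdot)$ may depend on it. All estimates hold for $\epsilon\le\epsilon_0(K)$. In particular, an $O_K(\epsilon^{j+1})$ term is also $O(\epsilon^j)$.

**Lemma 2 (One step in the moving frame).** *Let $(\zeta,\eta,\alpha)$ lie in a small fixed neighborhood of a step of the cycle, and let $\xi,\nu,1/\nu$ be bounded. Take a BFGS step of length $\alpha$ on $F$.*

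*Then the new $\zeta$, and the quantities $d,t,\Delta$ divided by $\omega$, differ by $O(\epsilon)$ from their counterparts for the step on $G_\eta$. If that planar step has advance $\ell$ in $u$, slope $\sigma$ and $q=g^TPg$, then*

$$\begin{aligned}
\eta_+&=\eta-\epsilon\ell\big(\xi+\tfrac34K\epsilon\eta^2\big)+O(\epsilon^2),\\
\xi_+&=\xi+\epsilon\big(\ell\eta-\nu\sigma/q-\tfrac34K\epsilon\ell\eta\xi\big)+O(\epsilon^2),\\
\nu_+&=\nu+\epsilon^2\nu\big(\nu/q-\lambda\ell\eta\big)+O_K(\epsilon^3),\\
\epsilon_+^{-2}&=\epsilon^{-2}+(\kappa-1)K\ell\eta+O_K(\epsilon).
\end{aligned}\tag{12}$$

The proof is in Appendix B. For large $K$, the explicit terms containing $K$ provide enough damping to control the remainders.

### 4.2 An open trapping region

**Proposition 3 (Lifting a stable cycle).** *For every $p>2$ sufficiently close to $2$, there is a nonempty open set $\Omega$ of states $(x_0,H_0)$ with the following property. Run BFGS on (10), choosing each block of $N$ step lengths by the rule of the cycle. From every state in $\Omega$, the run is infinite, $F$ is smooth near each iterate, all steps are $\delta$-regular, and*

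$$F(x_k)\asymp\|x_k\|\asymp k^{-p}.$$

*The set $\Omega$ contains states with $x_0$ arbitrarily close to $0$.*

*Proof.* A superscript $+$ denotes the value after $N$ steps. Put

$$\nu_*=1/\Lambda_1(1),\qquad \psi(\eta,\nu)=\eta-\nu\Lambda_1(\eta).$$

By (7), $\partial_\eta\psi>0$ near $(1,\nu_*)$. The equation $\psi=0$ therefore defines a strictly increasing function $\bar\eta(\nu)$ with $\bar\eta(\nu_*)=1$. Also by (7), $\Lambda_0/\Lambda_1$ is strictly decreasing near $1$. We work with $(\eta,\xi,\nu)$ in a small neighborhood $\mathcal U$ of $(1,0,\nu_*)$, independent of $K$.

*1. The fast variables.* In a suitable norm, $\mathcal R_\eta$ contracts a neighborhood of $\zeta_*$ by a factor $\theta<1$. Lemma 2 gives

$$\|\zeta^+-Z(\eta^+)\|\le\theta\|\zeta-Z(\eta)\|+C\epsilon.$$

Set $C_0=2C/(1-\theta)$. Since $\epsilon^+/\epsilon=1+O_K(\epsilon^2)$, the condition

$$\|\zeta-Z(\eta)\|<C_0\epsilon\tag{13}$$

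is preserved for small $\epsilon$. Under (13), every step of the block is within $O(\epsilon)$ of the corresponding step on the orbit of $Z(\eta)$.

*2. The damped oscillator.* Put $\tilde\xi=\xi+\frac34K\epsilon\eta^2$. Summing (12) over the block gives

$$\begin{aligned}
\eta^+-\eta&=-\epsilon L\tilde\xi+O(\epsilon^2),\\
\tilde\xi^+-\tilde\xi&=\epsilon L\big(\psi-\tfrac94K\epsilon\eta\tilde\xi\big)+O(\epsilon^2),\\
\nu^+-\nu&=\epsilon^2\nu L\,(\nu\Lambda_0-\lambda\eta)+O_K(\epsilon^3).
\end{aligned}\tag{14}$$

We use the usual oscillator energy with a small cross term:

$$V=\tfrac12\tilde\xi^2+\int_{\bar\eta(\nu)}^\eta\psi(s,\nu)\,ds-K\epsilon\,\tilde\xi\,\big(\eta-\bar\eta(\nu)\big).$$

For small $K\epsilon$, $V$ is comparable to $\tilde\xi^2+(\eta-\bar\eta)^2$, uniformly in $K$.

By (14), the first two terms of $V$ change by $-\frac94K\epsilon^2L\eta\tilde\xi^2+O(\epsilon^2)$. The product $\tilde\xi(\eta-\bar\eta)$ changes by $\epsilon L\big((\eta-\bar\eta)\psi-\tilde\xi^2\big)+O_K(\epsilon^2)$. Therefore

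$$V^+-V=-K\epsilon^2L\Big[\big(\tfrac94\eta-1\big)\tilde\xi^2+(\eta-\bar\eta)\psi\Big]+O(\epsilon^2)\le\epsilon^2(-cKV+C'),$$

with $c,C'>0$ independent of $K$. If $c\sqrt K>C'$ and $\epsilon$ is small, this preserves

$$V<K^{-1/2}.\tag{15}$$

*3. The remaining slow variable.* Fix a small $r>0$, independent of $K$. Under (15), $\eta=\bar\eta(\nu)+O(K^{-1/4})$, so

$$\nu\Lambda_0(\eta)-\lambda\eta=\bar\eta\Big(\frac{\Lambda_0(\bar\eta)}{\Lambda_1(\bar\eta)}-\lambda\Big)+O(K^{-1/4}).$$

For large $K$ and $r/2\le|\nu-\nu_*|\le r$, this quantity is bounded away from zero and has the sign opposite to $\nu-\nu_*$. Since $\nu$ changes by $O(\epsilon^2)$ per block, (14) preserves

$$|\nu-\nu_*|<r.\tag{16}$$

*4. Conclusion.* Choose $r$ small, then $K$ large, then $\epsilon_0$ small. Let $\Omega$ consist of the states with $(\eta,\xi,\nu)\in\mathcal U$ and $0<\epsilon<\epsilon_0$ that satisfy (13), (15) and (16). This set is open and contains states with arbitrarily small $\epsilon$.

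Conditions (15) and (16) keep $(\eta,\xi,\nu)$ a fixed distance from the boundary of $\mathcal U$. By (12), $\epsilon$ decreases over each block. Hence $\Omega$ is invariant under the $N$-step map. Smoothness and $\delta$-regularity carry over from the cycle by Lemma 2.

In each block, $\epsilon^{-2}$ increases by an amount lying between two positive constants. Thus $\epsilon_k^2\asymp1/k$, and $v_k=(K\epsilon_k^2)^p\asymp k^{-p}$. Finally, $h_k$ is bounded, so $\|z_k\|/v_k\to1$ and $F(x_k)/v_k\to1$. ∎

### 4.3 Failure of the linear rate

**Theorem 2 (Sublinear convergence from an open set).** *Fix $0<\delta<1/4$. For every rational $p>2$ sufficiently close to $2$, there are a strongly convex semialgebraic function $F:\mathbb R^3\to\mathbb R$ and a nonempty open set $\Omega$ of pairs $(x_0,H_0)$ such that:*

1. *$F(0)=0$ and $F(x)\ge\|x\|/2$;*
2. *$F$ has the inward bound on every sublevel set, so every admissible run satisfies $F(x_k)=O(k^{-2})$;*
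3. *from every state in $\Omega$, BFGS with unit steps generates an infinite run of $\delta$-regular steps, and*
$$F(x_k)\asymp\|x_k\|\asymp k^{-p}.$$

*Proof.* Apply Proposition 3 to the cycle of Proposition 1, with $\iota=1$. The function (10) is strongly convex. It is semialgebraic because $\phi$ is piecewise quadratic and $\kappa$ is rational. Only the inward bound remains to be checked.

The term $\|x\|^2$ contributes $\tau^2\|x\|^2\le\tau^2F(x)$ to the left side of (2). If $v=0$, the rest of $F$ is linear along the ray through $x$.

Otherwise, its nonlinear part at $sx$ is $f(s)=s^\kappa\omega\phi(\tilde h)$, where $\tilde h=s^{1-\kappa}h$. The derivative $f'$ is locally Lipschitz for $s>0$, and almost everywhere

$$f''(s)=(\kappa-1)\omega s^{\kappa-2}\Big[\kappa\big(\phi(\tilde h)-\tilde h\phi'(\tilde h)\big)+(\kappa-1)\tilde h^2\phi''(\tilde h)\Big]\le C\omega s^{\kappa-2}.$$

Since $s-1+\tau\le\tau s$, the contribution of $f$ to (2) is

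$$\int_{1-\tau}^1(s-1+\tau)f''(s)\,ds\le C\omega\tau^2.$$

On a bounded set, $\omega=|v|^\kappa$ is at most a constant times $F(x)$, by item 1. ∎

Suppose $c_1\le\frac12-\delta$ and $c_2\ge\delta$. Any weak or strong Wolfe search that tries $\alpha=1$ first, and accepts a valid trial, generates exactly these runs. This includes the Lewis–Overton search [8, Algorithm 4.6]. Each iteration uses one evaluation, so convergence is also sublinear when measured in function evaluations.

The rate assertion of Challenge 7.1 therefore fails with positive probability whenever the initial state has an everywhere positive density. After a linear change of variables, it also fails for $H_0=I$ and an open set of starting points.

**Theorem 3 (The exponent is sharp for sublinear functions).** *Fix $0<\delta<1/4$. For every sufficiently large $K$, the coercive sublinear function*

$$F(z,v)=v+K\max\{0,\|z\|-v\}\qquad\text{on }\mathbb R^2\times\mathbb R$$

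*has an infinite BFGS run of $\delta$-regular steps with $F(x_k)\asymp k^{-4K/(2K-3)}$.*

*Proof.* Apply Proposition 3 to the cycle of Proposition 2, with $\iota=0$. Here $\lambda=3/2$, so $p=4K/(2K-3)$. ∎

## 5. Lengthening Stalls on a Polyhedral Norm

The preceding examples have a curved tangent cone and are not symmetric. Linear convergence can also fail without either feature. In the next construction, each halving of the objective takes longer than a fixed number of steps can account for: the $j$th halving takes about $j$ steps.

**Theorem 4 (A polyhedral norm without a linear rate).** *Let*

$$F(u,v,w)=\max\Big\{|u|+\tfrac25|v+2w|,\ \ |v|+\tfrac25|w+2u|,\ \ |w|+\tfrac25|u+2v|\Big\}.$$

*There is a run, admissible for all $0<c_1\le1/3$ and $c_1<c_2<1$, with $\log(1/F(x_k))\asymp\sqrt k$.*

*Proof.* *1. A limiting cycle.* Let $R(u,v,w)=(w,u,v)$. The renormalization $(x,B)\mapsto(2R^Tx,\frac12R^TBR)$ maps runs to runs. Put

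$$e=(1,0,0)^T,\qquad b=(0,1,2)^T,\qquad a=e+\tfrac14b,\qquad \mu=\sqrt{13/12}.$$

Near $e$, we have $F(x)=e^Tx+\frac25|b^Tx|$, with gradients $g_\pm=e\pm\frac25b$. Call $b^Tx$ the *depth* of $x$.

The matrix $A=aa^T+2\mu(Ra)(Ra)^T$ has kernel spanned by $(1,0,-2)$. Using $R^2a=(e+2b)/4$ and comparing the coefficients of $ee^T$, $eb^T+be^T$ and $bb^T$, we find

$$B_*:=A+\tfrac{91}{80}bb^T=2\mu RAR^T+\tfrac{35}{48}g_-g_-^T\succ0.\tag{17}$$

For $x\in b^\perp$ near $e$ and $B$ near $B_*$, let $x'$ be the point where the ray from $x$ along $-B^{-1}g_-$ meets $(Rb)^\perp$. Define

$$\mathcal T(x,B)=\Big(2R^Tx',\ \ \frac1{2\mu}R^T\Big(B-\frac{g_-g_-^T}{g_-^TB^{-1}g_-}\Big)R+\tfrac{91}{80}bb^T\Big).$$

At $X_*=(e,B_*)$, identity (17) shows that the direction is $(-2,1,0)$ and the downdated matrix is $2\mu RAR^T$. Thus $x'=Re/2$, and the smooth map $\mathcal T$ fixes $X_*$.

*2. One phase of the run.* Define $\tau$ by $16/(21\tau)=91/80$, and let $X=(x,B)$ be near $X_*$. Phase $j$ starts with matrix $\mu^jB$, at the point with projection $x$ on $b^\perp$ and depth $-\tau\mu^{-j}/20$. With $W=\mu^{j+1}$, choose the step lengths as follows.

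- Take one long step to the point whose depth, after renormalization, is $-W^{-1/4}$. Then renormalize.
- Multiply the depth by $-1/20$ at each step, until it first lies in $[-W^{-1/2},0)$.
- Step to depth $\tau/W$, and then to depth $-\tau/(20W)$.

We check that these steps exist and are admissible for large $j$. The long step has $\Delta/d$ close to $5/12$ and ends with positive directional derivative. After renormalization, its matrix $\widehat B/W$ is close to $A$.

Along $(1,0,-2)$, the depth decreases, and the two pieces have slopes $-3/5$ and $13/5$. So while $\widehat B_k/W$ stays close to $A$, each search direction points toward $b^\perp$. A step that overshoots this plane by at most $1/20$ of the initial depth ends with positive slope, and has

$$\frac{\Delta}{d}\ge\frac{1-5/20}{1+1/20}>\frac13.$$

These steps, and the long step, also satisfy $g_{k+1}^Ts_k\ge ct_k$ for a fixed $c>0$. By Cauchy–Schwarz and $s_k^TB_{k+1}s_k=t_k$, it follows that $q_{k+1}\ge c^2t_k$. Hence

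$$\widehat B_{k+1}-\widehat B_k=\frac{y_ky_k^T}{t_k}-\frac{g_{k+1}g_{k+1}^T}{q_{k+1}}=O(1/t_k).$$

The sum of $1/t_k$ over all steps of the phase except the last is $O(W^{1/2})$. By induction, $\widehat B_k/W$ changes by only $O(W^{-1/2})$, and the whole phase is admissible.

The last step adds exactly $\frac{91}{80}Wbb^T$ to $\widehat B_k$. The short steps move the iterate by $O(W^{-1/4})$ in total. The phase therefore ends in a starting state for phase $j+1$, with data

$$X_{j+1}=\mathcal T(X_j)+\mathcal E_j(X_j),\qquad \|\mathcal E_j\|\le C\mu^{-j/4}.\tag{18}$$

Each $\mathcal E_j$ is continuous on a fixed neighborhood of $X_*$, because all depths were prescribed in advance.

*3. An infinite orbit.* We use Perron's method. Let $\mathcal A=D\mathcal T(X_*)$, and choose $r\in(\mu^{-1/4},1)$ that is not the modulus of an eigenvalue of $\mathcal A$. Let $\Pi_<$ and $\Pi_>$ be the spectral projections for the eigenvalues of modulus below and above $r$.

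Write (18) as $Y_{j+1}=\mathcal AY_j+\mathcal N_j(Y_j)$, where $Y_j=X_j-X_*$. Then $\|\mathcal N_j(Y)\|\le C(\|Y\|^2+\mu^{-j/4})$. Consider the map

$$(Y_j)_{j\ge J}\longmapsto\Big(\sum_{J\le i<j}\mathcal A^{j-1-i}\Pi_<\mathcal N_i(Y_i)-\sum_{i\ge j}\mathcal A^{j-1-i}\Pi_>\mathcal N_i(Y_i)\Big)_{j\ge J}.$$

It sends sequences with $\|Y_j\|\le\varrho r^{j-J}$ to sequences bounded by $C'(\varrho^2+\mu^{-J/4})r^{j-J}$. For small $\varrho$ and large $J$, it is thus a continuous self-map of a convex set that is compact in the product topology. The Schauder–Tychonoff theorem gives a fixed point, and this solves (18).

In the resulting run, phase $j$ has $\asymp j$ steps. In the original coordinates, $F\asymp2^{-j}$ throughout that phase. The theorem follows. ∎

## 6. Scope of the Results and Open Problems

Theorems 1–3 show that $2$ is the best exponent valid for all admissible runs, both under the inward bound and on coercive sublinear functions. Under the inward bound, it remains the best exponent if one fixes the standard line search and discards any null set of initial states.

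The open-set example is not positively homogeneous. Theorems 3 and 4 use selected step lengths, and we do not claim that the standard search produces them. Three questions remain.

1. *Norms.* The worst-case rate on a fixed polyhedral norm is at most $O(k^{-2})$ and can be as slow as $e^{-\Theta(\sqrt k)}$. Is it always faster than every power of $k$?
2. *Typical runs on homogeneous functions.* Can the standard line search converge sublinearly on a coercive sublinear function from a set of initial states of positive measure?
3. *Generic objectives.* The spiral uses rotational symmetry. Does sublinear convergence persist under small linear perturbations of $F$? Almost every such perturbation of a convex semialgebraic problem is known to be well structured; see [1].

## Appendix A. Expansions at the base cycle

Differentiating (5) at the three steps gives

$$\begin{aligned}
\dot h_1&=\dot h_0+\dot\ell_0+\dot m_0,&\dot\ell_1&=\dot D_0-4\dot\ell_0-3\dot m_0-\dot\sigma_0-\dot\sigma_1,\\
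\dot m_1&=-\dot\ell_0-\dot m_0-\dot\sigma_0-\dot\sigma_1,\quad&\dot D_1&=\dot D_0-\dot\ell_0-\dot m_0-\dot\sigma_1,\\[4pt]
\dot h_2&=\dot h_1+\dot\ell_1+\dot m_1,&\dot\ell_2&=-\dot\ell_1-\dot m_1-\dot\sigma_1,\\
\dot m_2&=-\dot D_1-\dot\sigma_1-\dot\sigma_2,&\dot D_2&=\dot D_1-\dot\ell_1-\dot m_1-\dot\sigma_2,\\[4pt]
\dot h_3&=\dot h_2+\dot m_2,&\dot\ell_3&=\dot D_2+\dot\ell_2+\dot m_2+\dot\sigma_2,\\
\dot m_3&=-\dot\sigma_3,&\dot D_3&=\dot D_2+\dot\ell_2+\dot\sigma_3.
\end{aligned}$$

Composing these formulas yields (8) and (9). To include a variation of step length, add $\dot\alpha_k(\ell_k,m_k,D_k)$ to $(\dot\ell_k,\dot m_k,\dot D_k)$ before applying step $k$.

For the second-order calculation in Proposition 1, take

$$(\ell_0,m_0,D_0)=(1,0,1-2\tau),\qquad(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(0,\ 1-\tau,\ 1+2\tau,\ 0).$$

Modulo $\tau^3$, recursion (5) gives

$$\begin{aligned}
(\ell_1,m_1,D_1)&=(1-\tau+\tau^2,\ \ \tau+\tau^2,\ \ 1-\tau-\tau^2),\\
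(\ell_2,m_2,D_2)&=(\tau+\tau^2,\ \ -1+12\tau^2,\ \ 1-3\tau),\\
(\ell_3,m_3,D_3)&=(1+5\tau^2,\ \ 2\tau^2,\ \ 1-2\tau-4\tau^2).
\end{aligned}$$

Thus $a_0=2\tau$ and $a_3=2\tau+11\tau^2+O(\tau^3)$.

## Appendix B. Proof of Lemma 2

Work in the frame $E$, and divide the objective by $\omega$. Let $\mathbf B$ be the matrix (11), and let $\mathbf g$, $\mathbf y$ and $\mathbf s=(\ell,m,s_3)$ be the gradient, gradient difference and step in these units. Until the last paragraph, $\ell,q,t$ refer to this scaled step.

*1. The fast variables.* We have $\mathbf g=(0,\sigma,1)+O_K(\epsilon^2)$ and

$$\mathbf B^{-1}=JPJ^T+\epsilon^2\nu\operatorname{diag}(0,0,1),\qquad J=\begin{pmatrix}1&0\\0&1\\-\eta&-\epsilon\xi\end{pmatrix}.$$

Hence $(\ell,m)^T=-\alpha P(-\eta,\sigma)^T+O(\epsilon)$ and $s_3=-\eta\ell+O(\epsilon)$. The new point is

$$v_+=\rho v,\qquad z_+=v\big[(\rho+\epsilon^2(h+m))\,n+\epsilon\ell\,n^\perp\big],$$

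where

$$\rho=1+K\epsilon^2s_3=1-K\epsilon^2\eta\ell+O_K(\epsilon^3).\tag{19}$$

Its polar angle has advanced by $\vartheta=\epsilon\ell+O_K(\epsilon^3)$. Consequently,

$$h_+=h+m+\ell^2/2+O_K(\epsilon^2),\qquad \mathbf y=(\sigma_+\ell,\ \sigma_+-\sigma,\ 0)+O_K(\epsilon^2).$$

The scaled decrease is $-s_3+\phi(h)-\phi(h_+)+O_K(\epsilon^2)$. The contributions of $\iota\|x\|^2$ are $O(v)$ and are included in these remainders.

The new frame is $ET$, where $T$ has columns

$$\begin{aligned}
T_1&=\rho^{(\kappa+1)/2}\,(\cos\vartheta,\ -\epsilon^{-1}\sin\vartheta,\ 0)^T,\\
T_2&=\rho^\kappa\,(\epsilon\sin\vartheta,\ \cos\vartheta,\ 0)^T,\\
T_3&=\rho^\kappa\,(K\epsilon\sin\vartheta,\ K(\cos\vartheta-1),\ 1)^T.
\end{aligned}$$

Up to $O_K(\epsilon^2)$, the matrix $T^{-1}$ is block diagonal, with blocks $\left(\begin{smallmatrix}1&0\\ \ell&1\end{smallmatrix}\right)$ and $1$. The first block is the planar recentring.

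Now $P$ is the upper-left block of $\mathbf B^{-1}$, and the third entry of $\mathbf y$ is $O_K(\epsilon^2)$. So $P$ undergoes the planar BFGS update and recentring, up to $O(\epsilon)$. This proves the first assertion of the lemma.

*2. The slow variables.* Let $\mathbf B'=\mathbf B-\mathbf g\mathbf g^T/q+\mathbf y\mathbf y^T/t$. Since $T_3=(0,0,1)^T+O_K(\epsilon^2)$,

$$\mathbf B'T_3=\frac{\mathbf b^TT_3}{\epsilon^2\nu}\,\tilde{\mathbf b},\qquad \tilde{\mathbf b}=\mathbf b-\frac{\epsilon^2\nu}{q}(0,\sigma,1)^T+O_K(\epsilon^4).$$

The new scaled matrix is $\rho^{-\kappa}T^T\mathbf B'T$. Its third column gives

$$\frac{\mathbf b_+}{\epsilon_+^2\nu_+}=\frac{\rho^{-\kappa}\,\mathbf b^TT_3}{\epsilon^2\nu}\,T^T\tilde{\mathbf b},\qquad \epsilon_+^2=\rho^{\kappa-1}\epsilon^2.\tag{20}$$

Using (19), we compute

$$\begin{aligned}
\mathbf b^TT_3&=\rho^{\kappa-1}+O_K(\epsilon^3),\\
\tilde{\mathbf b}^TT_3&=\rho^{\kappa-1}(1-\epsilon^2\nu/q)+O_K(\epsilon^3),\\
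\tilde{\mathbf b}^TT_1&=\rho^{(\kappa+1)/2}(\eta-\epsilon\ell\xi)+O(\epsilon^2),\\
\tilde{\mathbf b}^TT_2&=\epsilon\rho^\kappa\big(\xi+\epsilon(\ell\eta-\nu\sigma/q)\big)+O(\epsilon^3).
\end{aligned}$$

Substitution into (20) yields

$$\begin{aligned}
\eta_+&=\rho^{(3-\kappa)/2}(\eta-\epsilon\ell\xi)+O(\epsilon^2),\\
\xi_+&=\rho^{(3-\kappa)/2}\big(\xi+\epsilon(\ell\eta-\nu\sigma/q)\big)+O(\epsilon^2),\\
\nu_+&=\rho^{3-2\kappa}\,\nu\,(1+\epsilon^2\nu/q)+O_K(\epsilon^3).
\end{aligned}$$

Expand the powers of $\rho$ by (19), using $K(3-2\kappa)=\lambda$ and $K(3-\kappa)/2=\frac34K+\frac14\lambda$. This gives (12). Finally, $\ell$ and $q$ differ from their planar values by $O(\epsilon)$, and the resulting errors fit within the stated remainders. ∎

## References

[1] J. Bolte, A. Daniilidis and A. S. Lewis, Generic optimality conditions for semialgebraic convex programs, *Math. Oper. Res.* 36 (2011), 55–70.

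[2] Y.-H. Dai, Convergence properties of the BFGS algorithm, *SIAM J. Optim.* 13 (2002), 693–701.

[3] Y.-H. Dai, A perfect example for the BFGS method, *Math. Program.* 138 (2013), 501–530.

[4] L. Ding, Q. Jin, J. Yang and B. Zhou, On the complexity of the BFGS method for smooth convex optimization without strong convexity, arXiv:2608.16009 (2026).

[5] B. Gebken, Technical results on the convergence of quasi-Newton methods for nonsmooth optimization, arXiv:2511.03296 (2025).

[6] J. Guo and A. S. Lewis, Nonsmooth variants of Powell's BFGS convergence theorem, *SIAM J. Optim.* 28 (2018), 1301–1311.

[7] Lai, nonconvex semialgebraic counterexample to the Lewis–Overton stationarity conjecture (2026), cited through the account in [11, §§1 and 7.2].

[8] A. S. Lewis and M. L. Overton, Nonsmooth optimization via quasi-Newton methods, *Math. Program.* 141 (2013), 135–163.

[9] W. F. Mascarenhas, The BFGS method with exact line searches fails for non-convex objective functions, *Math. Program.* 99 (2004), 49–61.

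[10] M. J. D. Powell, Nonconvex minimization calculations and the conjugate gradient method, *Lecture Notes in Math.* 1066 (1984), 122–141.

[11] Y. Xie, BFGS on convex nonsmooth functions: convergence and failure, arXiv:2611.39599 (2026). That paper also refers to finite-horizon estimates in a companion monograph, which we have not consulted.
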